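\documentclass[oneside,fleqn,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal{A}}
\newcommand\D{\mathscr{D}}
\newcommand\HH{H\!H}
\newcommand\PP{\mathbf{P}}
\newcommand\tr{\mathsf{t}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}

\title[Operators tangent to a line arrangement]{A short computation of the
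Hochschild cohomology of differential operators tangent to a line arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 14N20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kordon and Su\'arez-\'Alvarez on the
homological invariants of the algebra $\D(\A)$ of differential operators
tangent to a central arrangement of lines. We show that the Hochschild
cohomology of $\D(\A)$ is isomorphic, as a graded vector space, to the part of
internal degree zero of the Hochschild cohomology of a Calabi--Yau subalgebra
of dimension three. It is then enough to know the derivations and the
commutators of that subalgebra. The argument applies to all arrangements of
at least three lines.
\end{abstract}

\maketitle

Let $\kk$ be a field of characteristic zero, let $S=\kk[x,y]$, and let $\A$ be
a central arrangement of $n=r+2$ lines in~$\kk^2$, with $r\geq1$. It is defined
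by a product $Q\in S$ of $n$ pairwise non-proportional linear forms. Saito's
logarithmic derivations~\cite{Saito} form the $S$-module
\[
  \Der(\A)=\{\theta\in\Der(S):\theta(Q)\in QS\},
\]
and together with the multiplications by elements of~$S$ they generate a
subalgebra $\D(\A)$ of~$\End_\kk(S)$, the \emph{algebra of differential
operators tangent to~$\A$}. Our aim is to give a simpler proof of the
following result. For $r\geq3$ it is the main theorem of F.~Kordon and
M.~Su\'arez-\'Alvarez~\cite{KS}, the first one in their introduction.

\begin{TheoremA}
Let $A=\D(\A)$ and let $E=x\partial_x+y\partial_y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The algebra $A$ is a noetherian domain, and $\gldim A=\pdim_{A^e}A=4$.
\item The Hilbert series of $\HH^\bullet(A)$ is
\begin{align*}
  &1+(r+2)t+(2r+3)t^2+(r+2)t^3 &&\text{if $r\geq3$,}\\
  &1+(r+2)t+(2r+4)t^2+(r+3)t^3 &&\text{if $r=1$ or $r=2$.}
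\end{align*}
\item The Hochschild and cyclic homologies of $A$ are those of the polynomial
algebra~$\kk[E]$. Its periodic cyclic homology and its higher $K$-theory are
those of~$\kk$.
\item The element $Q$ is normal in~$A$, and $A$ is twisted Calabi--Yau of
dimension~$4$, with modular automorphism given by conjugation by~$Q$.
Precisely, there is a unique automorphism $\nu$ of~$A$ such that $Qa=\nu(a)Q$
for all $a\in A$, and $\Ext^4_{A^e}(A,A^e)\cong{}_\nu A\cong A_{\nu^{-1}}$.
\end{enumerate}
\end{TheoremA}

The difficult part is~(ii). It is proved in~\cite{KS} by finding, one
cohomological degree after another, the cocycles and coboundaries of an
infinite-dimensional complex. That calculation requires $r\geq3$, and the
series for three and four lines is only announced there. Kordon~\cite{Kordon}
and Kordon and Th.~Lambre~\cite{KL} later used a spectral sequence for
Lie--Rinehart algebras to reach the small arrangements; the case of three
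lines is \cite[Theorem~A]{KL}. That method in turn requires computing the
cohomology of~$S$ with values in~$A$, and the action of $\Der(\A)$ on it.

We replace these calculations by a comparison. Let $B$ be the subalgebra
of~$A$ generated by $S$ and the Hamiltonian vector field
$D=Q_x\partial_y-Q_y\partial_x$. It is graded, with $x$ and~$y$ in degree~$1$
and $D$ in degree~$r$.

\begin{TheoremB}
For every $i$ there is an isomorphism of vector spaces
$\HH^i(A)\cong\HH^i(B)_0$. These spaces are finite-dimensional, they vanish
for $i\geq4$, and the alternating sum of their dimensions is zero.
\end{TheoremB}

The proof of Theorem~B is a few lines of diagram chasing in the long exact
sequence defined by the derivative $\partial/\partial E$. It leaves us with
two spaces to find: $\HH^1(B)_0$, which consists of derivations, and
$\HH^3(B)_0$, which is a component of $B/[B,B]$. Both are determined by the
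fact that $Q_x$ and $Q_y$ are coprime. No cocycle of degree two or three has to
be found, and the only differential we need besides the obvious ones is a
$3\times3$ matrix. The symmetry of that matrix also gives~(iv). On the other
hand, we do not produce the explicit cocycles from which \cite{KS} obtains the
cup product and the bracket, and we do not discuss those further results.

\bigskip

Several ingredients come from earlier work. From~\cite{KS} we take the ideas
of presenting $A$ as an iterated Ore extension (there with a different
generator in place of~$D$), of reducing to degree zero by means of~$E$, and of
detecting the global dimension with one-dimensional modules. We also follow
their argument for~(iii), which was already short. The resolution of~$B$ has
the self-dual form familiar for algebras defined by a
potential~\cite{Bocklandt,Ginzburg}, and the duality it yields is an instance
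of that of M.~Van den Bergh~\cite{VdB}. We pass from $B$ to~$A$ with the exact
sequence used for Ore extensions by L.-Y.~Liu, S.-Q.~Wang and
Q.-S.~Wu~\cite{LWW}, and the role of the divergence, which vanishes for~$D$, is
explained by Liu and W.~Ma~\cite{LM}. We prove the cases of all these facts
that we need. For~(ii), the one result we quote beyond basic homological
algebra is the Cartan homotopy formula of G.~Rinehart~\cite{Rinehart} and
T.~Goodwillie~\cite{Goodwillie}. What we contribute is Theorem~B and the
resulting shortcut.

\bigskip

Section~\ref{sect:algebra} describes $A$ and~$B$, and Section~\ref{sect:res}
constructs their resolutions and proves part~(i) of Theorem~A.
Section~\ref{sect:hh} contains the proofs of Theorem~B and of part~(ii).
Parts~(iii) and~(iv) are proved in Sections~\ref{sect:rest} and~\ref{sect:cy}.

\smallskip

\noindent\textbf{Some notations.} The degree of a homogeneous element $a$
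is~$|a|$, and $M_m$ is the component of degree~$m$ of a graded space~$M$.
Bimodules over an algebra $R$ are left modules over
$R^e=R\otimes R^{\mathrm{op}}$. We write $H^\bullet(R,M)$ and $H_\bullet(R,M)$
for Hochschild cohomology and homology with values in~$M$, and $[R,M]$ for the
span of the elements $am-ma$. If $\sigma$ is an automorphism of~$R$, then
${}_\sigma R$ and $R_\sigma$ are the bimodules obtained by twisting the left
and the right action of~$R$ on itself by~$\sigma$.

\section{The algebra and its Hamiltonian subalgebra}
\label{sect:algebra}

\begin{para}
The polynomials $Q_x$ and $Q_y$ are coprime. Indeed, a common irreducible
factor divides $xQ_x+yQ_y=nQ$, so it is a linear form~$\ell$. If $Q=\ell R$,
then $\ell$ divides $\ell_xR$ and~$\ell_yR$, and hence~$R$, whereas $Q$ is
square-free. It follows that for $f,g\in S$
\begin{equation}\label{eq:syz}
  fQ_x+gQ_y=0 \quad\Longrightarrow\quad (f,g)\in S\cdot(-Q_y,Q_x).
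\end{equation}
In particular, such $f$ and $g$ vanish if they have degree at most~$1$, since
$Q_x$ and $Q_y$ have degree $r+1\geq2$.

We have $E(Q)=nQ$ and $D(Q)=0$. If $\theta$ is a derivation of~$S$ with
$\theta(Q)=hQ$, then $\theta-\frac hnE$ kills~$Q$, and so lies in~$SD$
by~\eqref{eq:syz}. Thus $A$ is generated by $x$, $y$, $D$ and~$E$. As these
operators on~$S$ are homogeneous, of degrees $1$, $1$, $r$ and~$0$, the
algebras $A$ and~$B$ are non-negatively graded, and
\begin{equation}\label{eq:rels}
  [x,y]=0,\qquad [x,D]=Q_y,\qquad [D,y]=Q_x,\qquad [E,a]=|a|\,a
\end{equation}
for all homogeneous $a\in A$.

We also filter $A$, by giving \emph{weight}~$1$ to $x$, $y$ and~$E$ and
weight~$r+1$ to~$D$.
\end{para}

\begin{Lemma}\label{lemma:pbw}
The monomials $x^iy^jD^kE^l$ are a basis of~$A$, and $\gr A$ is the polynomial
algebra on the classes of $x$, $y$, $D$ and~$E$. In particular, $A$ is a
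noetherian domain whose units are scalars, and $B=S[D]$ and $A=B[E]$ are Ore
extensions by derivations.
\end{Lemma}

\begin{proof}
By~\eqref{eq:rels}, the commutator of two generators has weight less than the
sum of their weights. Hence $\gr A$ is commutative, and each layer of the
filtration is spanned by the monomials of at most that weight. The principal
symbols of the differential operators $D$ and~$E$ are two linear forms in two
variables over~$S$, with determinant $\pm nQ\neq0$. They are therefore
algebraically independent over~$S$, and the monomials are linearly
independent. The assertions follow.
\end{proof}

\begin{para}\label{p:sigma}
We have $A=\bigoplus_lE^lB=\bigoplus_lBE^l$, with $A_0=\kk[E]$ and $B_0=\kk$.
The relations $[E,b]=|b|\,b$ that define $A$ over~$B$ are respected by
translation of~$E$ and by differentiation with respect to~$E$. There are thus
an automorphism~$\sigma$ and a derivation~$\tau$ of~$A$, both of degree zero,
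such that
\[
  \sigma(b)=b,\qquad \sigma(E)=E+n,\qquad \tau(b)=0,\qquad \tau(E)=1
\]
for all $b\in B$. The map $\tau$ is a locally nilpotent endomorphism of the
$B$-bimodule~$A$. As $\kk$ has characteristic zero, it is surjective and has
kernel~$B$.
\end{para}

\section{Two projective resolutions}
\label{sect:res}

\begin{para}
The map $a\in A\mapsto\bar a=a\otimes1-1\otimes a\in A^e$ preserves
commutators, and $\bar a$ acts on a bimodule as $[a,-]$. We put $X=\bar x$,
$Y=\bar y$, $Z=\bar D$ and $T=\bar E$. Identifying the commutative algebra
$S^e$ with $\kk[x,y,x',y']$, we let for each $f\in S$
\[
  f^\natural=\int_0^1f\bigl(sx+(1-s)x',\,sy+(1-s)y'\bigr)\,ds\in S^e,
\]
the formal integral of a polynomial in~$s$. This element is invariant under
the exchange of the two tensor factors, and the chain rule gives
$\bar f=(f_x)^\natural X+(f_y)^\natural Y$. With $\alpha=(Q_{xx})^\natural$,
$\beta=(Q_{xy})^\natural$ and $\gamma=(Q_{yy})^\natural$, the
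relations~\eqref{eq:rels} therefore give
\[
  [X,Y]=0,\qquad [X,Z]=\beta X+\gamma Y,\qquad [Z,Y]=\alpha X+\beta Y.
\]
These equalities say that the matrices
\[
  U=\begin{pmatrix}X\\Y\\Z\end{pmatrix},
  \qquad
  N=\begin{pmatrix}
    \alpha&\beta-Z&Y\\
    \beta+Z&\gamma&-X\\
    -Y&X&0
    \end{pmatrix}
\]
satisfy $NU=0$ and $U^\tr N=0$. Multiplying row vectors by them on the right,
we get a complex $\PP$ of free left $B^e$-modules
\[
  0\longrightarrow B^e\xrightarrow{\ U^\tr\ }(B^e)^3\xrightarrow{\ N\ }(B^e)^3
  \xrightarrow{\ U\ }B^e\longrightarrow0.
\]
It is a graded complex if the standard bases of $P_3$, $P_2$, $P_1$ and $P_0$
are given the degrees $n$, $(r+1,r+1,2)$, $(1,1,r)$ and~$0$, respectively.
\end{para}

\begin{Lemma}\label{lemma:dual}
The complex $\PP$ is a resolution of the bimodule~$B$. For every
$B$-bimodule~$M$ and every integer~$i$ there is an isomorphism
$H^i(B,M)\cong H_{3-i}(B,M)$. If $M$ is graded, it restricts to an isomorphism
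$H^i(B,M)_0\cong H_{3-i}(B,M)_n$.
\end{Lemma}

\begin{proof}
We augment $\PP$ by the multiplication of~$B$ and filter it by giving the four
bases the weights $r+3$, $(r+2,r+2,2)$, $(1,1,r+1)$ and~$0$. Since $\alpha$,
$\beta$ and~$\gamma$ have smaller weight than~$Z$, they disappear in $\gr\PP$,
which is then the Koszul resolution of the polynomial algebra $\gr B$ as a
bimodule. The filtration is exhaustive and bounded below, so $\PP$ is a
resolution.

Consequently $H^\bullet(B,M)$ is the cohomology of the complex of column
vectors
\begin{equation}\label{eq:complex}
  0\longrightarrow M\xrightarrow{\ U\ }M^3\xrightarrow{\ N\ }M^3
  \xrightarrow{\ U^\tr\ }M\longrightarrow0.
\end{equation}
The homology is that of $M\otimes_{B^e}\PP$, where $M$ is a right module
through the anti-automorphism of~$B^e$ that exchanges the two factors. This
changes the signs of $X$, $Y$ and~$Z$ and fixes $\alpha$, $\beta$
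and~$\gamma$, so it turns $U$ into~$-U$ and $N$ into~$N^\tr$. Hence
$M\otimes_{B^e}\PP$ is again~\eqref{eq:complex}, up to the signs of two
differentials. The last claim holds because the degrees of corresponding basis
elements of $P_i$ and $P_{3-i}$ add up to~$n$.
\end{proof}

\begin{Lemma}\label{lemma:cone}
There is an exact sequence of $A$-bimodules
\begin{equation}\label{eq:ore}
  0\longrightarrow A\otimes_BA\xrightarrow{\ \rho\ }A\otimes_BA
  \longrightarrow A\longrightarrow0,
\end{equation}
with $\rho(u\otimes v)=uE\otimes v-u\otimes Ev$, and $A$ has a resolution of
length~$4$ by finitely generated free bimodules. For every $A$-bimodule~$M$
there is a natural exact sequence
\begin{equation}\label{eq:les}
  \cdots\to H^i(A,M)\to H^i(B,M)\xrightarrow{\ \rho^*\ }H^i(B,M)
  \to H^{i+1}(A,M)\to\cdots
\end{equation}
in which $\rho^*$ is given on cochains by $(\rho^*\phi)(e)=(T-|e|)\phi(e)$,
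for $e$ in the basis of~$P_i$.
\end{Lemma}

\begin{proof}
As $A$ is free over~$B$ on both sides, $A^e\otimes_{B^e}\PP$ is a free
resolution of $A\otimes_BA$. We have $[T,\xi]=|\xi|\,\xi$ for all homogeneous
$\xi\in A^e$, and the differentials have degree zero. The $A^e$-linear map
that sends each basis element $e$ to $(T-|e|)e$ is therefore an endomorphism
of this resolution, and it induces $\rho$ on $A\otimes_BA$.

Now $A\otimes_BA=\bigoplus_lE^l\otimes A$ and
$\rho(E^l\otimes v)=E^{l+1}\otimes v-E^l\otimes Ev$. Looking at the largest
power of~$E$ we see that $\rho$ is injective and that $1\otimes A$ is a
complement of its image, so \eqref{eq:ore} is exact. The cone of our
endomorphism is then a resolution of~$A$, and \eqref{eq:les} is obtained by
applying $\hom_{A^e}(-,M)$ to it.
\end{proof}

\begin{para}\label{p:top}
In top degree, \eqref{eq:complex} gives $H^3(B,M)=M/(XM+YM+ZM)=M/[B,M]$. On
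this space $\rho^*$ acts as $T-n$, and its cokernel is $H^4(A,M)$.
\end{para}

\begin{Proposition}
We have $\gldim A=\pdim_{A^e}A=4$.
\end{Proposition}

\begin{proof}
Lemma~\ref{lemma:cone} gives $\gldim A\leq\pdim_{A^e}A\leq4$. Let
$\kk_\lambda$ be the one-dimensional module on which $x$, $y$ and~$D$ act as
zero and $E$ acts as~$\lambda$. The elements $X$, $Y$, $Z$ and $T-n$ kill the
bimodule $M=\hom_\kk(\kk_0,\kk_n)$, so $\Ext^4_A(\kk_0,\kk_n)=H^4(A,M)=M\neq0$
by~\ref{p:top}.
\end{proof}

With Lemma~\ref{lemma:pbw}, this proves part~(i) of Theorem~A.

\section{The Hochschild cohomology}
\label{sect:hh}

\begin{para}
The Euler derivation $\varepsilon:b\mapsto|b|\,b$ of~$B$ defines a contraction
$\iota:\HH_p(B)\to\HH_{p-1}(B)$, given on the standard complex by
\[
  \iota(b_0\otimes\cdots\otimes b_p)
  =(-1)^{p+1}\varepsilon(b_p)b_0\otimes b_1\otimes\cdots\otimes b_{p-1}.
\]
Let $\Delta:\HH_p(B)\to\HH_{p+1}(B)$ be Connes' operator. Both maps preserve
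the internal degree. The Cartan homotopy formula \cite[4.1.8--4.1.9]{Loday},
which is valid for any derivation of any algebra, states that
$\iota\Delta+\Delta\iota$ is the map induced on Hochschild homology by the
derivation. In our case this means that
\begin{equation}\label{eq:cartan}
  \iota\Delta z+\Delta\iota z=mz\qquad\text{for all $z\in\HH_p(B)_m$.}
\end{equation}
The next result is the main step of the paper. Its proof is the usual argument
with a Bockstein homomorphism.
\end{para}

\begin{Proposition}\label{prop:key}
For all integers $p$ and all $m\neq0$ there is an exact sequence
\[
  0\longrightarrow H_{p+1}(B,A)_m\longrightarrow\HH_p(B)_m
  \longrightarrow H_p(B,A)_m\longrightarrow0.
\]
\end{Proposition}

\begin{proof}
The exact sequence of graded $B$-bimodules
$0\to B\to A\xrightarrow{\tau}A\to0$ of~\ref{p:sigma} gives a long exact
sequence
\[
  \cdots\xrightarrow{\ \partial\ }\HH_p(B)\xrightarrow{\ j\ }H_p(B,A)
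  \xrightarrow{\ \tau\ }H_p(B,A)\xrightarrow{\ \partial\ }\HH_{p-1}(B)
  \xrightarrow{\ j\ }\cdots
\]
and we must show that $\tau$ is zero on $H_p(B,A)_m$.

We first note that $\partial j=\iota$. A cycle
$z=\sum b_0\otimes\cdots\otimes b_p$ lifts along~$\tau$ to the chain
$\sum Eb_0\otimes b_1\otimes\cdots\otimes b_p$. Multiplying the first factor
by~$E$ on the left commutes with every face map except the last one, so the
boundary of this chain is
\[
  (-1)^p\sum(b_pE-Eb_p)b_0\otimes b_1\otimes\cdots\otimes b_{p-1}=\iota z.
\]

Suppose now that $u\in H_p(B,A)_m$ has $\tau^2u=0$. By exactness, $\tau u=jz$
for some $z\in\HH_p(B)_m$, and $\iota z=\partial jz=\partial\tau u=0$. Then
\eqref{eq:cartan} gives $mz=\iota\Delta z=\partial j\Delta z$, so that
$m\,\tau u=j\partial j\Delta z=0$, because $j\partial=0$. Thus $\tau^2u=0$
implies $\tau u=0$. Since $\tau$ is locally nilpotent on~$A$, and therefore on
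$H_p(B,A)_m$, it is zero there.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $H^i=H^i(B,A)_0$. If $\phi:P_i\to A$ is a cochain of degree~$m$, then
$\phi(e)$ has degree $m+|e|$, so $\rho^*\phi=m\phi$. For $M=A$, then, the map
$\rho^*$ in~\eqref{eq:les} is zero in degree zero and bijective in all other
degrees, and we obtain exact sequences
\[
  0\longrightarrow H^{i-1}\longrightarrow\HH^i(A)\longrightarrow H^i
  \longrightarrow0.
\]
On the other hand, Proposition~\ref{prop:key} with $p=3-i$ and $m=n$ becomes,
by Lemma~\ref{lemma:dual}, an exact sequence
\[
  0\longrightarrow H^{i-1}\longrightarrow\HH^i(B)_0\longrightarrow H^i
  \longrightarrow0.
\]
Both $\HH^i(A)$ and $\HH^i(B)_0$ are thus isomorphic to $H^{i-1}\oplus H^i$.
By~\eqref{eq:complex}, the space $\HH^i(B)_0$ is finite-dimensional and
vanishes for $i\geq4$, and the alternating sum of the numbers
$\dim H^{i-1}+\dim H^i$ telescopes to zero.
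\end{proof}

\begin{para}
As $B_0=\kk$, we have $\HH^0(B)_0=\kk$, and $\HH^1(B)_0$ is the space of
derivations of~$B$ of degree zero. By Lemma~\ref{lemma:dual},
$\HH^3(B)_0\cong(B/[B,B])_n$. We now describe these last two spaces. For each
$h\in S_r$ there is a derivation $\delta_h$ of the Ore extension $B=S[D]$ that
vanishes on~$S$ and maps $D$ to~$h$.
\end{para}

\begin{Lemma}\label{lemma:der}
The space of derivations of~$B$ of degree zero is
$\kk\varepsilon\oplus\{\delta_h:h\in S_r\}$, and has dimension $r+2$.
\end{Lemma}

\begin{proof}
Let $\delta$ be such a derivation, and write
\[
  \delta(x)=f+\lambda D,\qquad \delta(y)=g+\mu D,\qquad \delta(D)=h+\kappa D
\]
with $f,g\in S_1$, $h\in S_r$ and $\lambda,\mu,\kappa\in\kk$. Applying
$\delta$ to $[x,y]=0$ gives $\lambda Q_x+\mu Q_y=0$, so $\lambda=\mu=0$ and
$\delta(Q)$ is an element $R$ of~$S_n$. Applying it to $[D,Q]=0$ gives
$Q_xR_y-Q_yR_x=0$. By~\eqref{eq:syz}, the gradient of~$R$ is a scalar multiple
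of that of~$Q$, so $R\in\kk Q$. After subtracting a multiple of $\varepsilon$
from~$\delta$ we may assume that $R=fQ_x+gQ_y$ is zero, and then $f=g=0$
by~\eqref{eq:syz}. Finally, applying $\delta$ to $[D,y]=Q_x$ gives $\kappa=0$,
and so $\delta=\delta_h$.
\end{proof}

\begin{Lemma}\label{lemma:comm}
We have $[B,B]_n=Q_xB_1\oplus Q_yB_1$.
\end{Lemma}

\begin{proof}
Since $D(S)\subseteq Q_xS+Q_yS$, the subspace $I=Q_xB+Q_yB$ is a two-sided
ideal of~$B$, and $B/I$ is commutative. Hence
$[B,B]_n\subseteq I_n=Q_xB_1+Q_yB_1$. The opposite inclusion follows from
\[
  Q_x\ell=[\ell D,y],\qquad Q_y\ell=[x,\ell D],\qquad
  Q_xD=[D,yD],\qquad Q_yD=[xD,D],
\]
where $\ell\in S_1$; the last two equalities are needed only if $r=1$. The sum
is direct by~\eqref{eq:syz}, applied to the coefficient of each power of~$D$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of Theorem A]
Let $h_i=\dim\HH^i(A)$. By Theorem~B and the two lemmas, $h_i=0$ for $i\geq4$
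and
\[
  h_0=1,\qquad h_1=r+2,\qquad h_3=\dim B_n-2\dim B_1,\qquad h_2=h_1+h_3-h_0.
\]
If $r\geq3$, then $B_n=S_{r+2}\oplus S_2D$ and $B_1=S_1$, so $h_3=(r+6)-4=r+2$
and $h_2=2r+3$. If $r=2$, then $B_n$ has the additional summand $\kk D^2$, and
$h_3=9-4=5$. If $r=1$, then $B_n$ and $B_1$ have dimensions $10$ and~$3$, and
$h_3=4$. In these two cases $h_3=r+3$ and $h_2=2r+4$.
\end{proof}

\section{Homology and \texorpdfstring{$K$}{K}-theory}
\label{sect:rest}

\begin{Proposition}
The map $\kk[E]\to A$ induces isomorphisms on Hochschild and cyclic homology,
and the map $\kk\to A$ induces isomorphisms on periodic cyclic homology and on
$K$-theory.
\end{Proposition}

\begin{proof}
Inner derivations act as zero on Hochschild homology \cite[4.1.5]{Loday}, and
$\ad(E)$ acts on $\HH_\bullet(A)_m$ as multiplication by~$m$. Therefore
$\HH_\bullet(A)$ is concentrated in internal degree zero. As $A$ is
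non-negatively graded, the degree zero part of its standard complex is the
standard complex of $A_0=\kk[E]$. So $\kk[E]\to A$ induces an isomorphism on
Hochschild homology. Any morphism of algebras with this property also induces
isomorphisms on cyclic and periodic cyclic homology, and in characteristic
zero $\kk\to\kk[E]$ induces an isomorphism on the latter
\cite[\S\S2.2, 5.1]{Loday}.

By a theorem of D.~Quillen \cite[\S6, Theorem~7]{Quillen}, if a ring $R$ has
an exhaustive non-negative filtration such that $F_0R$ and $\gr R$ are
noetherian of finite global dimension, then $K_\bullet(F_0R)\to K_\bullet(R)$
is an isomorphism. Lemma~\ref{lemma:pbw} provides such a filtration on~$A$,
with $F_0A=\kk$.
\end{proof}

This proves part~(iii) of Theorem~A.

\section{The twisted Calabi--Yau property}
\label{sect:cy}

\begin{para}
An algebra $R$ is \emph{twisted Calabi--Yau of dimension~$d$} if it has a
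finite resolution by finitely generated projective bimodules and
$\Ext^i_{R^e}(R,R^e)$ is zero for $i\neq d$ and is isomorphic to~$R$, twisted
by an automorphism, for $i=d$. Here $\Ext$ is taken with respect to the outer
structure $a(u\otimes v)b=au\otimes vb$ of $R^e$, and is a bimodule through
the inner one, $a\triangleright(u\otimes v)\triangleleft b=ub\otimes av$.
Recall the automorphism $\sigma$ of~\ref{p:sigma}.
\end{para}

\begin{Proposition}
The algebra $A$ is twisted Calabi--Yau of dimension~$4$, with
$\Ext^4_{A^e}(A,A^e)\cong A_\sigma$, and $aQ=Q\sigma(a)$ for all $a\in A$.
\end{Proposition}

\begin{proof}
Lemma~\ref{lemma:cone} gives the required resolution. The $B$-bimodule $M=A^e$
is free, so $H^i(B,M)\cong H_{3-i}(B,M)$ vanishes for $i\neq3$. By
\eqref{eq:les} and~\ref{p:top}, the spaces $H^3(A,M)$ and $H^4(A,M)$ are the
kernel and the cokernel of $T-n$ on $M/[B,M]$, and all the other $H^i(A,M)$
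are zero. The rule $u\otimes v\mapsto v\otimes\sigma(u)$ defines a bijection
$M/[B,M]\to A\otimes_BA$, under which
\[
  (T-n)(u\otimes v)=(E-n)u\otimes v-u\otimes vE
  \ \longmapsto\ v\otimes E\sigma(u)-vE\otimes\sigma(u).
\]
In other words, $T-n$ corresponds to~$-\rho$. It follows from~\eqref{eq:ore}
that $T-n$ is injective and that $u\otimes v\mapsto v\sigma(u)$ identifies its
cokernel with~$A$. This map sends $ub\otimes av$ to
$a\cdot v\sigma(u)\cdot\sigma(b)$, so the cokernel is $A_\sigma$ as a
bimodule.

Finally, $Q$ commutes with $x$, $y$ and~$D$, and $EQ=Q(E+n)$. The equality
$aQ=Q\sigma(a)$ thus holds for the generators of~$A$, and hence for all~$a$.
\end{proof}

\begin{para}
In particular $Q$ is normal, and $\nu=\sigma^{-1}$ satisfies $Qa=\nu(a)Q$ for
all $a\in A$. This equation determines~$\nu$, because $A$ is a domain. The map
$\sigma:{}_\nu A\to A_\sigma$ is an isomorphism of bimodules, and this bimodule
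determines $\nu$ and~$\sigma$, because the units of~$A$ are scalars. This
proves part~(iv) and completes the proof of Theorem~A.

Whether $\nu$ or $\sigma$ is called the modular automorphism depends on the
side on which one twists. We have $\sigma(\theta)=\theta+\theta(Q)/Q$ for
$\theta\in\Der(\A)$, so $\sigma$ is the automorphism computed on generators in
\cite[\S6]{KS}, where the right action is twisted. Its inverse $\nu$ is the
one attached to the normal element~$Q$ in \cite[\S7]{KS}.
\end{para}

\end{document}
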